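# Equilibria of First-Price Auctions with Affiliated Values: Hardness and Multiplicity with Continuous Bids

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Bayes-Nash equilibria of first-price auctions with affiliated private values, that is, the private-value model of Milgrom and Weber without its symmetry assumption. We prove that computing an $\varepsilon$-approximate equilibrium is PPAD-hard for a constant $\varepsilon$, when the prior is given as a product of local factors. This holds with continuous bids and under every tie-breaking rule, whereas earlier hardness results needed a finite set of bids chosen by the reduction. For a fixed number of bidders and an explicit prior we give an FPTAS, and we show that exponential precision is PPAD-hard once this number is a large enough constant. Our construction also shows that the classical uniqueness theorems do not extend to asymmetric affiliated values: there is a five-bidder auction with a positive analytic density that has two monotone equilibria without overbidding.

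## 1 Introduction

The equilibrium analysis of the first-price auction began with Vickrey [1961], who assumed independent values. Milgrom and Weber [1982] replaced independence by *affiliation*, a form of positive dependence that has since become the standard model of correlated values. For symmetric bidders they described an equilibrium by a formula, and McAdams [2007] proved that there is no other monotone pure equilibrium. For asymmetric bidders a monotone equilibrium still exists [Athey, 2001; Reny and Zamir, 2004], but the proofs go through fixed point theorems. They do not say how to find the equilibrium, or whether there is only one.

A recent line of work studies the first of these issues through computational complexity. Equilibrium computation is PPAD-hard with subjective priors [Filos-Ratsikas et al., 2023, 2024] and with a specially designed tie-breaking rule [Chen and Peng, 2023]. For a common correlated prior, Filos-Ratsikas et al. [2025] showed that it is NP-hard to decide whether a pure equilibrium exists, and Chen et al. [2026] showed that finding a mixed one is PPAD-complete.

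These results leave two gaps. First, the hard correlated priors are far from affiliated. For affiliated priors, Filos-Ratsikas et al. [2025] gave a PTAS when the bidders are few or symmetric, and they left the complexity open. Second, each reduction chooses its own finite set of bids (three bids, in the case of Chen et al. [2026]) and builds its gadgets out of ties. In the auction of economic theory the bids are continuous, and a bidder can avoid any tie by bidding slightly more. The known hardness could therefore be an effect of discretisation.

**General Question 1.** *What is the complexity of computing an equilibrium of the first-price auction with affiliated values and continuous bids?*

One reason to hope for an algorithm is that the equilibrium is unique in the cases that are well understood. Under regularity assumptions, these are independent values [Maskin and Riley, 2003; Lebrun, 2006], two bidders [Lizzeri and Persico, 2000], and symmetric bidders [McAdams, 2007]. As far as we know, the general case was open.

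**General Question 2.** *Is the monotone equilibrium unique whenever the private values have a smooth, positive, affiliated density on a common support?*

We answer both questions.

### 1.1 Our Results and Techniques

#### 1.1.1 Hardness for affiliated values

**Informal Theorem 1.** *For some constant $\varepsilon>0$, computing an $\varepsilon$-approximate equilibrium with affiliated private values is PPAD-hard. This holds for continuous bids, for every sufficiently fine grid of bids, and for every tie-breaking rule.*

The prior in this result (Theorem 4.1) is a product of factors that involve at most three bidders each. To our knowledge, it is the first PPAD-hardness result for the single-item first-price auction with continuous bids. If affiliation is dropped, the same proof works with four bidders and an explicitly listed prior (Corollary 4.4). The construction of Chen et al. [2026] uses an unbounded number of bidders.

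The proof lets the bidders discretise the bidding space themselves. Two *anchor* bidders share a random integer value, and Bertrand competition drives the higher of their bids up to that value. The other bidders thus face a random reserve price. We correlate their values with it so that each of them finds only two price levels attractive.

The main obstacle is affiliation. We need a bidder with a high value to believe, with constant probability, that her neighbours in a circuit also have high values. Affiliation then forces weight onto large groups of bidders, and a short cycle in the circuit would make these groups dominant. We prevent this by using wires of logarithmic length.

#### 1.1.2 A fixed number of bidders

**Informal Theorem 2.** *With affiliated values and a fixed number of bidders, or a fixed number of groups of symmetric bidders, a monotone $\varepsilon$-approximate equilibrium can be found in time polynomial in the input size and $1/\varepsilon$. For exponentially small $\varepsilon$, the problem is PPAD-hard already for a constant number of bidders and an explicit prior.*

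The algorithm (Theorem 7.1) improves the PTAS of Filos-Ratsikas et al. [2025, Theorem 5.2] to an FPTAS. It needs neither full support nor a dense bidding space, and it covers discrete values. It thus gives, by a different method, the guarantee sought in their second open problem.

The lower bound (Theorem 5.1) runs a program along the price axis. Each variable occupies an interval of prices, and one bidder can play many variables whose intervals are disjoint.

#### 1.1.3 Multiple equilibria

**Informal Theorem 3.** *There is a five-bidder auction with continuous bids and a positive, analytic, affiliated density on $[0,1]^5$ that has two different monotone pure equilibria without overbidding.*

We encode a loop with positive feedback, smooth the prior, and use the existence theorem of Reny and Zamir [2004] to obtain an exact equilibrium near each of two states of the loop (Theorem 6.1).

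### 1.2 Further Related Work

Filos-Ratsikas et al. [2026] give efficient algorithms for iid values. Wang et al. [2020] treat independent discrete values and continuous bids under a non-uniform tie-breaking rule. Kaplan and Zamir [2015] find multiple equilibria with independent values, but their additional equilibria involve bids above value.

Several of our ingredients have precedents. Chen and Peng [2023] linearise utilities by making positive values rare. Filos-Ratsikas et al. [2025] separate gadgets by giving them weights of different orders, and Chen et al. [2026] combine such weights with a gadget that acts in one direction only, as we do in Section 4. The helper agents of Section 5 follow Daskalakis et al. [2009], and hardness through constant width follows Elkind et al. [2006] and Deligkas et al. [2020]. Dynamic programming over rounded strategies is a familiar method for games on trees, see Ortiz and Irfan [2017].

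## 2 Preliminaries

### 2.1 General Notation

We write $[n]=\{1,\dots,n\}$ and $y^+=\max(y,0)$. A nonnegative function $f$ on a product of ordered sets is *log-supermodular* if $f(v\vee v')f(v\wedge v')\ge f(v)f(v')$ for all $v,v'$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum.

**Fact 2.1** (Karlin and Rinott [1980]). *Log-supermodularity is preserved by taking products and by summing or integrating out a variable.*

### 2.2 The Auction Game

There are $n$ bidders and a bidding space $B\subseteq[0,1]$ with $0\in B$. The values are drawn from a common prior on $[0,1]^n$, and each bidder observes her own. The prior is *affiliated* if its mass function or density is log-supermodular. A highest bidder wins and pays her bid. A *tie-breaking rule* chooses among the highest bidders, possibly at random, as a function of the bids.

A strategy maps values to distributions over $B$. It is *monotone* if every bid used at a value is at most every bid used at any higher value. Given the other strategies, let $H_i(b;v)$ be the probability that bidder $i$ wins with bid $b$, conditioned on her value being $v$. Her utility is $u_i(b;v)=(v-b)H_i(b;v)$. She *$\varepsilon$-best responds* at $v$ if her expected utility is at least $\sup_{b\in B}u_i(b;v)-\varepsilon$.

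**Definition 1.** A profile is an *$\varepsilon$-BNE* if no bidder bids above her value and every bidder $\varepsilon$-best responds at every value in her support (at almost every value, if the prior has a density).

This is the interim notion of Filos-Ratsikas et al. [2025]. Our hardness results cover all mixed equilibria, and hence also the monotone ones.

**Fact 2.2** (Athey [2001]; see Filos-Ratsikas et al. [2025, Lemma 3.7]). *If the prior is affiliated, ties are broken uniformly, and the other bidders use monotone strategies, then $H_i(b;v)$ is log-supermodular in $(b,v)$.*

The cited proof applies Fact 2.1 to the product of the prior and the allocation function. It extends to mixed strategies on a finite $B$, because the probability that a monotone strategy bids $b$ at $v$ is log-supermodular in $(b,v)$.

### 2.3 Representation

An *explicit* prior is a list of weighted points or weighted boxes. A prior is *$k$-group-symmetric* if the bidders form $k$ groups and the prior is invariant under permutations within groups. In that case one point or box is listed per orbit. These are the representations of Filos-Ratsikas et al. [2025]. A *factored* prior is proportional to a product of explicit tables, each depending on the values of at most three bidders. For a fixed number of bidders, a factored prior can be made explicit in polynomial time.

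When $B$ is infinite, our hardness results allow any output format from which one can compute, in polynomial time, the probability that a given value bids in a given interval.

## 3 From Continuous Bids to Two-Action Games

This section contains the part of the argument that all our constructions share. In Sections 3 to 6, values and bids lie in $[0,K+1]$ for an integer $K\ge2$. Dividing them, and the error $\varepsilon$, by $K+1$ gives the normalisation of Section 2.

### 3.1 Ladder Auctions

The elements of $[K]$ are called *levels*. A *ladder auction* has a finite set of *agents*. Agent $t$ has two levels $\ell_t<h_t$ and the value $v_t=h_t+\frac12$. Nature draws a level $R$ and a set $S$ of *present* agents, where each level and each agent occurs with positive probability. The bidders are as follows.

- Two *anchors* have value $R$ and know only $R$.
- Each agent $t$ is owned by one of the other bidders. When $t\in S$, the owner has value $v_t$ and knows only that $t\in S$. No bidder owns two present agents.
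- Every remaining bidder is *idle* and has value at most $R-\frac14$.

We write $\Pr_t$ and $\mathbb E_t$ for conditioning on $t\in S$, and $u_t(b)$ for the utility of agent $t$. For $\xi\in(0,1)$, the auction is *$\xi$-regular* if the following hold for every level $r$ and agent $t$.

- **(R1)** $\Pr[S=\emptyset\mid R=r]\ge\frac12$ and $\mathbb E_t[|S|-1]\le1$.
- **(R2)** For every integer $m\ne\ell_t$ with $0\le m<h_t$,
$$(v_t-m)\Pr\nolimits_t[R\le m]\le(v_t-\ell_t)\Pr\nolimits_t[R=\ell_t,\ S=\{t\}]-\xi .$$
- **(R3)** $\Pr_t[\text{another present agent shares a level with }t]\le\xi/K$.

In the associated *two-action game*, each agent $s$ independently picks $h_s$ with probability $x_s$, and $\ell_s$ otherwise. For $m\in\{\ell_t,h_t\}$, her payoff is
$$G_t(m,x)=(v_t-m)\Pr\nolimits_t[R\le m\text{ and all other present agents pick levels below }m].$$
We put $D_t(x)=G_t(h_t,x)-G_t(\ell_t,x)$. We also fix
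$$\delta=\frac{\xi}{10K},\qquad \theta=\frac{\delta^2}{40K},\qquad \varepsilon_0=\theta^2 .$$

The bidding space is *fine* if, for every level $r$,

- it contains a bid $c_r\in(r+\delta,r+2\delta]$, and
- it meets $\left(b,\,b+\frac{r-b}4\right]$ for every $b\in[0,r-\delta^2/4]$.

A set that meets every interval of length $\delta^2/16$ is fine. There is also a fine set of size $O(K\log(K/\delta))$: for every level $r$, take $r+2\delta$ and the numbers $r-r(3/4)^j$ for all $j\ge0$ with $r(3/4)^j\ge\delta^2/8$.

### 3.2 Analysis

Throughout this subsection we fix a $\xi$-regular ladder auction, a fine bidding space and any tie-breaking rule. We also fix a profile in which the anchors $\varepsilon_0$-best respond and nobody bids more than $\delta$ above her value.

**Lemma 3.1.** *Conditioned on $R=r$, the probability that both anchors bid at most $r-\delta$ is at most $\delta$.*

*Proof.* Given $R=r$, the two anchor bids and the highest other bid are independent. Let $F_1,F_2,Q$ be their distribution functions, and let $u_i^*$ be the supremum of the utility of anchor $i$ over all bids. Idle bidders bid at most $r-\delta$, so (R1) gives $Q(r-\delta)\ge\frac12$.

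Suppose that $F_1(r-\delta)F_2(r-\delta)>\delta$. A bid in $(r-\delta,r-3\delta/4]$ then shows that
$$u_i^*\ge\tfrac38\delta^2=15K\theta\qquad(i=1,2).\tag{1}$$
Call a bid *good* for anchor $i$ if it earns at least $u_i^*-\theta$. A good bid earns at least $14K\theta$. By Markov's inequality, each anchor places a bid that is not good with probability at most $\theta$.

Let $m$ be the least number with $\max(F_1(m),F_2(m))\ge2\theta$, and assume that $F_1(m)\ge2\theta$. Bids below $m$ earn at most $2K\theta$, so they are not good. Anchor 1 uses some good bid that is at most $m$, so $m$ is good for her. This implies $r-m\ge14K\theta\ge\delta^2/4$ and $F_2(m)\ge14\theta$. By the same reasoning, $m$ is good for anchor 2.

When both anchors bid $m$, one of them wins with probability at most $Q(m)/2$. Rename the anchors so that this is anchor 1, and put $Y=(r-m)F_2(m)Q(m)$. Anchor 2 bids below $m$ with probability at most $2\theta$, so
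$$u_1^*-\theta\le Y/2+2K\theta .$$
A bid in $\left(m,m+\frac{r-m}4\right]$ gives $u_1^*\ge3Y/4$. Together these inequalities yield $u_1^*\le9K\theta$, which contradicts (1). ∎

For an integer $m\ge0$, *band $m$* is the interval $(m-\delta,m+1-\delta]$. Let $x_t$ be the probability that agent $t$ bids in band $h_t$.

**Proposition 3.2.**

(a) *Every bid outside bands $\ell_t$ and $h_t$ gives agent $t$ at most $u_t(c_{\ell_t})-\xi/2$.*

*Suppose in addition that every agent either $\varepsilon_0$-best responds or always bids in her lower band. Then:*

(b) *If $\{m,m'\}=\{\ell_t,h_t\}$ and $G_t(m,x)\ge G_t(m',x)+2\xi$, every bid in band $m'$ gives $t$ at most $u_t(c_m)-\xi/2$.*

(c) *If $t$ $\varepsilon_0$-best responds, then $D_t(x)\ge2\xi$ implies $x_t\ge1-\xi$, and $D_t(x)\le-2\xi$ implies $x_t\le\xi$.*

*Proof.* Let $b$ lie in band $m\le h_t$. When $R>m$, the bid $b$ wins with probability at most $\delta$, by Lemma 3.1. Since $v_t-b\le v_t-m+\delta$ and $v_t-m\le K+\frac12$,
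$$u_t(b)\le(v_t-m)\Pr\nolimits_t[R\le m,\text{ all other present agents bid in bands}\le m]+2K\delta.\tag{2}$$
When $R\le m$, the bid $c_m$ beats the anchors and the idle bidders. Hence, for $1\le m\le h_t$,
$$u_t(c_m)\ge(v_t-m)\Pr\nolimits_t[R\le m,\text{ all other present agents bid in bands}<m]-2\delta.\tag{3}$$

(a) For a band $m<h_t$ other than $\ell_t$, combine (2), (R2) and (3), using $2K\delta+2\delta\le\xi/2$. A bid in a band above $h_t$ earns at most $0$, and this case follows from (3) and (R2) with $m=0$.

(b) An agent who $\varepsilon_0$-best responds puts probability at most $2\varepsilon_0/\xi\le\delta$ on bids that lose at least $\xi/2$. By (a) and (R1), conditioned on $t\in S$, the probability that another present agent bids outside her own two bands is at most $\delta$. By (R3), (2) and (3), every $b$ in band $m'$ satisfies
$$u_t(b)\le G_t(m',x)+\xi+3K\delta,\qquad\text{while}\qquad u_t(c_m)\ge G_t(m,x)-2K\delta .$$
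The claim follows because $5K\delta=\xi/2$.

(c) By (a) and (b), every bid outside the preferred band loses at least $\xi/2$. Such bids have total probability at most $\delta\le\xi$. ∎

**Remark 1.** Suppose that every value is raised by an amount in $[0,\varepsilon_0/2]$, either fixed or drawn independently. An $(\varepsilon_0/2)$-BNE of the new auction induces a profile of the old one in which everybody $\varepsilon_0$-best responds and overbids by at most $\delta$. Proposition 3.2 therefore applies to it. Small uniform noise preserves affiliation, so Theorems 4.1 and 5.1 also give hardness for piecewise constant densities.

## 4 PPAD-hardness for a Constant Approximation

**Theorem 4.1.** *There is a constant $\varepsilon>0$ with the following property. Fix any tie-breaking rule and any bidding space that meets every subinterval of $[0,1]$ of length $\varepsilon$, for instance $B=[0,1]$. Then it is PPAD-hard to compute an $\varepsilon$-BNE of a first-price auction with a factored affiliated prior.*

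We reduce from the Pure-Circuit problem, which is PPAD-complete [Deligkas et al., 2022]. An instance consists of variables and gates, and each variable is an output of exactly one gate. The task is to assign each variable a value in $\{0,1,\bot\}$ subject to the following rules.

- A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and it is $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.

By copying variables with trees of PURIFY gates, we may assume that each variable is used as an input at most once.

We use two kinds of agents, *testers* and *relays*. A tester is correlated with the relays that she reads only at reserve prices which a low bid of a relay cannot meet. She therefore has no first-order effect on them. Her own relay follows her through a much weaker link, which in turn barely affects her.

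### 4.1 Construction of the Auction

Let $K=4$, and let $\alpha>0$ be a sufficiently small rational constant. All implicit constants in this section are absolute, and do not depend on $\alpha$.

**The graph.** Testers have levels $(1,3)$ and relays have levels $(2,4)$. A *unit* consists of a tester $t$, with a threshold $\tau_t$, and a relay, joined by an *internal edge*. A unit *reads* another unit if its tester is joined to the other's relay by an *input edge*.

We create one unit for every variable. For every input of a gate we create a *wire*. This is a chain of units of threshold $\frac12$, in which the first unit reads the input variable and every other unit reads its predecessor. A wire has $2L$ units if it leads to a NOR gate, and $2L+1$ units if it leads to a PURIFY gate.

The output unit of a NOR gate reads the last units of its two wires and has threshold $\frac32$. The two output units of a PURIFY gate both read the last unit of its wire, and have thresholds $\frac13$ and $\frac23$.

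The graph is bipartite and has maximum degree at most $3$. Let $N$ be its number of vertices. We choose $L$, logarithmic in the size of the circuit, so that $p=2^{-L}$ satisfies $N^2p\le\alpha^4$.

**The prior.** Each agent has her own bidder, whose value is $0$ when the agent is absent. The state $(r,S)$ has probability proportional to
$$w(r,S)=2^{-r}\prod_{t\in S}p\lambda_t(r)\prod_{\text{edges }e\subseteq S}J_e(r),$$
where
$$\lambda_t(r)=\begin{cases}0&r<\ell_t,\\1&\ell_t\le r<h_t,\\\Lambda_t&r\ge h_t,\end{cases}\qquad
J_e(r)=\begin{cases}\alpha^3/p&e\text{ is internal},\\1&e\text{ is an input edge and }r\le2,\\\alpha^2/p&e\text{ is an input edge and }r\ge3.\end{cases}$$
For a tester we set $\Lambda_t=14(1-\alpha^2\tau_t)$. For a relay we choose $\Lambda_t$ below. In both cases $\Lambda_t\in[13,15]$.

### 4.2 Analysis

**Lemma 4.2.** *The prior is factored and affiliated.*

*Proof.* Let $\sigma_t\in\{0,1\}$ indicate that $t$ is present. The mass function is a product of functions of one variable, the indicator that the two anchor values agree, and the factors $\lambda_t(r)^{\sigma_t}$ and $J_{st}(r)^{\sigma_s\sigma_t}$, with $0^0=1$. Each factor is log-supermodular, because $\lambda_t$ and $J_e$ are nondecreasing and $J_e\ge1$. ∎

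Call $S$ *simple* if it is empty, a single vertex, or an edge. The next lemma shows that the other sets are negligible.

**Lemma 4.3.** *For every level $r$ and agent $t$,*
$$\sum_{S\ne\emptyset}2^{|S|}w(r,S)=O(\alpha^4),\qquad\sum_{S\ni t,\ S\text{ not simple}}2^{|S|}w(r,S)=O(p\alpha^4).$$

*Proof.* Deleting the first internal edge of every wire leaves a forest. A cycle through such an edge passes through the whole wire, since all vertices of the wire except the last have degree two. The wires are disjoint and have at least $4L$ vertices each. Hence a connected set $C$ of $j$ vertices spans between $j-1$ and $(j-1)(1+1/L)$ edges. As $p^{-1/L}=2$,
$$z(C):=2^{j}\,2^rw(r,C)\le(30p)^j\alpha^{2(j-1)}p^{-(j-1)(1+1/L)}=30p\,(60\alpha^2)^{j-1}.$$

At most $9^{j-1}$ connected sets of size $j$ contain $t$, because each is traced by a walk of length $2(j-1)$ from $t$. So the sum of $z(C)$ over connected sets $C\ni t$ is $O(p)$, and the sets with $|C|\ge3$ contribute $O(p\alpha^4)$.

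For any $S$, the number $2^{|S|}2^rw(r,S)$ is the product of $z(C)$ over the components of $S$. The first sum is therefore at most $\prod_C(1+z(C))-1=O(Np)=O(\alpha^4)$. In the second sum, either the component of $t$ has at least three vertices, or $S$ has another component. Each case contributes $O(p\alpha^4)$. ∎

**Regularity.** Let $Z_t=p^{-1}\sum_{r}\sum_{S\ni t}w(r,S)$. An edge has weight $O(p\alpha^2)$, so Lemma 4.3 gives $Z_t=\Theta(1)$ and (R1). Agents who share a level are not adjacent, so the probability in (R3) is $O(\alpha^4)$.

For (R2), multiply both sides by $Z_t$. For a tester, the main term on the right becomes $\frac52\cdot\frac12=\frac54$. The left side becomes $\frac32\cdot\frac34+O(\alpha^2)=\frac98+O(\alpha^2)$ for $m=\ell_t+1$, and $0$ for $m<\ell_t$. For a relay these numbers are halved. The auction is thus $\xi$-regular for some constant $\xi=\Theta(\alpha^4)$.

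**Testers.** For a tester $t$, let $y_t=\sum_s(1-x_s)$, where $s$ ranges over the relays that $t$ reads. No relay is present when $R=1$, so
$$Z_tG_t(1,x)=\tfrac54+O(\alpha^4).$$
At level $3$, the tester beats exactly those relays that pick level $2$. Her internal edge contributes $O(\alpha^3)$, and her input edges contribute $O(p)$ when $R=2$. Hence
$$Z_tG_t(3,x)=\frac12\left(\frac12+\frac14+\frac{\Lambda_t}8(1+\alpha^2y_t)\right)+O(\alpha^3),$$
and therefore
$$Z_tD_t(x)=\tfrac78\alpha^2(y_t-\tau_t)+O(\alpha^3).\tag{4}$$

**Relays.** Let $s$ be a relay, and let $t$ be the tester of her unit. The relay is absent when $R=1$, and her input edges contribute $O(p)$ when $R=2$. Hence
$$Z_sG_s(2,x)=\tfrac58\left(1+\alpha^3(1-x_t)\right)+O(\alpha^4).$$
At level $4$ she beats every tester. So the contribution of the simple sets to $Z_sG_s(4,x)$ does not depend on $x$. It has the form $A+A'\Lambda_s$, where $A=\frac3{16}+O(\alpha^2)$ and $A'=\frac1{32}+O(\alpha^2)$ are determined by the parameters already fixed. We choose $\Lambda_s$ so that
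$$A+A'\Lambda_s=\tfrac58\left(1+\tfrac{\alpha^3}2\right).$$
Then $\Lambda_s=14+O(\alpha^2)$, and
$$Z_sD_s(x)=\tfrac58\alpha^3\left(x_t-\tfrac12\right)+O(\alpha^4).\tag{5}$$

*Proof of Theorem 4.1.* Let $\varepsilon=\varepsilon_0/5$. After scaling by $5$, the bidding space is fine and we are given an $\varepsilon_0$-BNE. Assign to a unit the value $0$ if its relay $s$ has $x_s\le0.1$, the value $1$ if $x_s\ge0.9$, and $\bot$ otherwise.

For small $\alpha$, equations (4) and (5) and Proposition 3.2(c) show that the unit of tester $t$ has value $1$ if $y_t\ge\tau_t+0.1$, and value $0$ if $y_t\le\tau_t-0.1$. In particular, every unit of a wire negates a Boolean input. Wires to NOR gates thus copy Boolean values, and wires to PURIFY gates negate them.

At a NOR gate, two inputs equal to $0$ give $y_t\ge1.8$, and an input equal to $1$ gives $y_t\le1.1$. The gate is satisfied in both cases.

At a PURIFY gate, both testers see the same number $y$. If $y\ge\frac12$, the unit of threshold $\frac13$ has value $1$. If $y\le\frac12$, the unit of threshold $\frac23$ has value $0$. Input $1$ gives $y\ge0.9$ and input $0$ gives $y\le0.1$, so both outputs equal a Boolean input. The assignment therefore solves the Pure-Circuit instance. ∎

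**Remark 2.** The hardness does not come from evaluating beliefs. The series in Lemma 4.3 converge geometrically and $Np\le1/N$. So the beliefs in these instances can be computed to any constant accuracy by enumerating connected sets of constant size.

**Corollary 4.4.** *For general correlated priors, the conclusion of Theorem 4.1 holds with four bidders and an explicit prior.*

*Proof.* Delete all states in which $S$ is not simple. The support now has polynomial size, and all the estimates remain valid. At most one tester and one relay are present, so one bidder can own all the testers and another all the relays. Raise the values of the agents by distinct amounts in $[0,\varepsilon_0/2]$, so that the value identifies the agent, and apply Remark 1. ∎

## 5 PPAD-hardness for a Fixed Number of Bidders

**Theorem 5.1.** *There is a constant $n_0$ such that, given $\varepsilon$ in binary and an explicit affiliated prior for $n_0$ bidders, it is PPAD-hard to compute an $\varepsilon$-BNE. This holds for every tie-breaking rule, both when $B=[0,1]$ and when $B$ is a finite set given in the input. With finitely many values and bids and uniform tie-breaking, the problem is PPAD-complete.*

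In this section the agents are independent given $R$. An agent is then influenced only by how the competition changes between her two levels. We first describe this influence by a linear formula, and then use the formula to simulate a program.

### 5.1 Construction of the Auction

An *interval system* has $N$ agents whose $K=2N$ levels are all distinct. Its *width* is the largest number of intervals $[\ell_t,h_t]$ that share a point. Agent $t$ has a rational *bias* $\gamma_t$ and rational *volumes* $\lambda_t(r)\ge1$ for $\ell_t\le r<h_t$, nondecreasing in $r$. We set $\lambda_t(r)=0$ for $r<\ell_t$. With $a_t=1/(2(h_t-\ell_t)+1)$, define
$$A_t(x)=\gamma_t+\sum_{s:\ \ell_s<\ell_t<h_s<h_t}\lambda_s(\ell_t)x_s-(1-a_t)\sum_{s:\ \ell_s<h_t<h_s}\big(\lambda_s(h_t)-\lambda_s(\ell_t)\big)x_s.\tag{6}$$

**Lemma 5.2.** *Given an interval system of constant width $k$ and a rational $\zeta\in(0,1)$, we can construct in polynomial time a number $\xi\in(0,\zeta]$ and a $\xi$-regular ladder auction with $k+2$ bidders and an explicit affiliated prior, such that for all $t$ and $x$,*
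$$A_t(x)\ge\zeta\ \Rightarrow\ D_t(x)\ge2\xi,\qquad A_t(x)\le-\zeta\ \Rightarrow\ D_t(x)\le-2\xi .$$

*Proof.* Let $\Gamma$ be an integer that exceeds $K$, $1/\zeta$, all volumes, all $|\gamma_t|$, and a large absolute constant. Put $\rho=\Gamma^{-5}$, $p=\rho^{K+1}$ and $\xi=p\zeta/8$.

**The states.** Level $r$ has probability proportional to $\rho^r$. Given $R=r$, each agent $t$ with $r\in[\ell_t,h_t]$ is present independently with probability $p\lambda_t(r)$, and all other agents are absent. Thus $\mu_t(r):=\Pr_t[R=r]$ is proportional to $\rho^r\lambda_t(r)$ on $[\ell_t,h_t]$. We define the one missing number, $\lambda_t(h_t)$, by requiring
$$\mu_t(\ell_t)=a_t(1-p\gamma_t).$$
Then $\frac1{2K}\le\mu_t(\ell_t)\le\frac25$, and the levels strictly between $\ell_t$ and $h_t$ have total mass at most $2\Gamma\rho\,\mu_t(\ell_t)$. So $1\le\mu_t(h_t)/\mu_t(\ell_t)\le2K$, which gives $\Gamma\le\lambda_t(h_t)\le\rho^{-K}$. The probability of presence is therefore nondecreasing on $[\ell_t,h_t]$, and it is at most $\rho$.

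**The bidders.** Assign the agents to $k$ bidders so that the intervals of each bidder are disjoint. A bidder has value $v_t$ if her agent $t$ is present. Otherwise she has value $h_s+\frac34$, where $s$ is her last agent with $h_s<R$, or value $0$ if there is no such agent. This is a ladder auction with at most $K2^k$ states.

For affiliation, fix a bidder and let $q(v\mid r)$ be the law of her value given $R=r$. Cut the levels into blocks, ending a block at $h_t$ for each of her agents $t$. Her values in a later block are strictly larger than her values in an earlier one. Within a block she has at most two values, and the probability of the larger one is nondecreasing in $r$. Hence $q$ is log-supermodular. The prior is a product of these functions, a function of $r$, and the indicator that the anchors agree, so it is affiliated.

**Regularity.** (R1) holds because $N\rho$ is small. (R3) holds because the levels are distinct. In (R2), the left side is at most $(v_t-\ell_t-1)\mu_t(\ell_t)(1+2\Gamma\rho)$, and the main term on the right is at least $(v_t-\ell_t)\mu_t(\ell_t)(1-N\rho)$. Their difference is at least $\mu_t(\ell_t)/2\ge\xi$.

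**The payoffs.** Let $m\in\{\ell_t,h_t\}$. An agent $s$ with $h_s<m$ always picks a level below $m$, and an agent with $\ell_s>m$ is absent when $R\le m$. Therefore
$$G_t(m,x)=(v_t-m)\sum_{r\le m}\mu_t(r)\prod_{s:\ \ell_s<m<h_s}\big(1-p\lambda_s(r)x_s\big).$$
Every volume in this formula is at most $\Gamma$. Also, $\mu_t$ is within $O(\Gamma\rho)$ in total variation of the distribution with mass $a_t$ at $\ell_t$ and $1-a_t$ at $h_t$. Since $2(v_t-\ell_t)=1/a_t$ and $2(v_t-h_t)=1$, expanding the products gives
$$2G_t(\ell_t,x)=1-p\gamma_t-p\sum_{s:\ \ell_s<\ell_t<h_s}\lambda_s(\ell_t)x_s+O(p/\Gamma^2),$$
$$2G_t(h_t,x)=1-p\sum_{s:\ \ell_s<h_t<h_s}\big(a_t\lambda_s(\ell_t)+(1-a_t)\lambda_s(h_t)\big)x_s+O(p/\Gamma^2).$$
Subtracting, we obtain $2D_t(x)/p=A_t(x)+O(\Gamma^{-2})$. The error is at most $\zeta/2$, which proves the two implications. ∎

### 5.2 Proof of Theorem 5.1

We reduce from the following problem.

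**Theorem 5.3** (Deligkas et al. [2020]). *There is a constant $W$ for which the following is PPAD-hard. The input is a straight-line program computing a map $F:[0,1]^2\to[0,1]^2$, with at most $W$ variables live at any time. Its operations are constants in $[0,1]$, $\min(y+y',1)$, $\max(y-y',0)$, and $\min(cy,1)$ for rational $c\ge0$. The task is to find $z$ with $\|F(z)-z\|_\infty\le1/10$.*

Let $\langle y\rangle=\min(y^+,1)$. We rewrite the program using only instructions of the form
$$z\leftarrow\Big\langle d_0-\sum_jd_jy_j\Big\rangle,\qquad d_j\ge0.\tag{7}$$
Constants and the complement $\bar y=\langle1-y\rangle$ have this form. The two operations with a minimum are the complements of $\langle1-y-y'\rangle$ and $\langle1-cy\rangle$, and $\max(y-y',0)=\langle1-\bar y-y'\rangle$. We give each instruction its own variable. The number of live variables is still constant. Let $z_1,z_2$ be the inputs, and let $o_1,o_2$ be the outputs, which we may assume are computed by instructions.

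**The interval system.** Every variable is an agent and has one further agent as its *helper*. Helpers have a constant volume $M$. The volume of a variable starts at $1$ and changes only as stated below. We allocate levels in increasing order.

1. Open the intervals of $z_1$ and $z_2$.
2. For an instruction (7), with helper $g$, take three consecutive levels $\ell_g<\ell_z<h_g$. At level $h_g$, raise the volume of each $y_j$ by $d_j$. Set $\gamma_g=\frac45d_0$ and $\gamma_z=-M/2$.
3. After the last instruction, treat each input $z_i$, with helper $g$, as follows. Take three consecutive levels $\ell_g<h_{z_i}<h_g$. At level $h_g$, raise the volume of $o_i$ by $\frac54\lambda_{z_i}(\ell_g)$. Set $\gamma_g=0$ and $\gamma_{z_i}=(1-a_{z_i})M/2$.

The interval of any other variable is closed at a fresh level, just after the last step that involves it. The width is therefore constant. Let $V$ be the sum, over all variables, of their largest volumes, and set $M=10V$.

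Every helper has $a_g=\frac15$, and the only level strictly inside her interval belongs to her own variable. So (6) gives, in step 2,
$$A_g=\tfrac45\Big(d_0-\sum_jd_jx_{y_j}-x_z\Big),\qquad\big|A_z-M(x_g-\tfrac12)\big|\le V,\tag{8}$$
and, in step 3,
$$A_g=\lambda_{z_i}(\ell_g)\,(x_{z_i}-x_{o_i}),\qquad\big|A_{z_i}-(1-a_{z_i})M(\tfrac12-x_g)\big|\le V.\tag{9}$$

**Extraction.** Let $T$ be the number of instructions, let $C=2+\max\sum_{j\ge1}d_j$ with the maximum taken over instructions, and let $\zeta=C^{-T}/40$. Apply Lemma 5.2, and consider an $\varepsilon_0$-BNE for any fine bidding space. By Proposition 3.2(c), $A_t\ge\zeta$ implies $x_t\ge1-\zeta$, and $A_t\le-\zeta$ implies $x_t\le\zeta$.

Consider an instruction, and put $e=d_0-\sum_jd_jx_{y_j}$. If $x_z>\langle e\rangle+2\zeta$, then $e\le\langle e\rangle$, so (8) gives $x_g\le\zeta$ and then $x_z\le\zeta$. This is a contradiction. If $x_z<\langle e\rangle-2\zeta$, then $e\ge\langle e\rangle$, so (8) gives $x_g\ge1-\zeta$ and then $x_z\ge1-\zeta$. This is again a contradiction. Hence $|x_z-\langle e\rangle|\le2\zeta$. The same argument with (9), using $1-a_{z_i}\ge\frac23$, gives $|x_{z_i}-x_{o_i}|\le2\zeta$.

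By induction, the variable of the $j$-th instruction is within $2\zeta C^j$ of its exact value on the input $z=(x_{z_1},x_{z_2})$. Therefore $\|F(z)-z\|_\infty\le4\zeta C^T=1/10$.

All numbers have polynomially many bits. Both the continuum and the finite set of Section 3.1 are fine, and the latter has polynomial size. Adding bidders of value $0$ makes the number of bidders a fixed constant. This proves hardness.

For membership, regard each value of each bidder as a player whose actions are the bids up to that value. The utilities are explicit polynomials in the mixing probabilities. Nash's map is then polynomially computable and polynomially continuous, so the problem is in PPAD [Etessami and Yannakakis, 2010]. ∎

**Remark 3.** These instances have short solutions even with continuous bids. Round an equilibrium of the two-action game to polynomially many bits. Let each agent bid just above her chosen level, let the anchors bid $R$, and let idle bidders bid $0$. The hardness is thus not caused by the size of the output.

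## 6 Non-Uniqueness of Equilibria

**Theorem 6.1.** *There is a strictly positive, real-analytic, affiliated density on $[0,1]^5$ such that the first-price auction with continuous bids and uniform tie-breaking has two exact monotone pure equilibria without overbidding. For one bidder, the two strategies differ by at least $3/7$ on a set of values of positive measure.*

We use the following special case of the existence theorem of Reny and Zamir.

**Theorem 6.2** (Reny and Zamir [2004]). *Let the values have a strictly positive affiliated density on a cube. Each bidder either opts out or bids some $b\ge0$, and ties are broken uniformly. The winner $i$ receives $\pi_i(b,v_i)$ and all others receive $0$. Suppose that each $\pi_i$ is continuous, strictly increasing in $v_i$, and negative for all large $b$. Suppose also that $\pi_i(b',v_i)-\pi_i(b,v_i)$ is nondecreasing in $v_i$ whenever $b'>b$. Then there is a pure equilibrium in nondecreasing strategies.*

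The idea is to penalise the high bids of one agent, apply this theorem, and show that the penalty was not needed. Two choices of the agent give two equilibria.

*Proof of Theorem 6.1.*

**A discrete auction.** Take three agents with intervals $[1,4]$, $[3,5]$ and $[2,6]$, and with biases $\frac{30}7$, $4$ and $-\frac12$. Agent 1 has volume $1$ and agent 2 has volume $10$. Agent 3 has volume $1$ at levels $2,3,4$ and volume $11$ at level $5$. Then (6) reads
$$A_1=\tfrac67(5-10x_2-x_3),\qquad A_2=4+x_1-8x_3,\qquad A_3=x_1-\tfrac12 .$$
Lemma 5.2 with $\zeta=0.1$ gives a five-bidder auction with values in $[0,7]$. We call it the *base auction*. Suppose that $x_t=0$ for some $t\in\{2,3\}$, and that the other two agents satisfy the conclusion of Proposition 3.2(c). Then
$$\begin{aligned}t=2:&\quad x_1\ge0.9,\ \text{ so }x_3\ge0.9,\ \text{ so }A_2\le-\zeta;\\t=3:&\quad x_2\ge0.9,\ \text{ so }x_1\le0.1,\ \text{ so }A_3\le-\zeta.\end{aligned}\tag{10}$$

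**Smoothing.** Independently replace each base value $y$ by a value $v\in[0,7]$ with density proportional to $\exp(-(v-y)^2/(2\sigma^2))$. This kernel is log-supermodular in $(v,y)$. The resulting density is positive and analytic, and it is affiliated by Fact 2.1. Denote the utilities in this auction by $u_i^\sigma$.

Let $d=\varepsilon_0/8$. A pure profile $\beta$ of the smooth auction induces a mixed profile of the base auction: at base value $y$, bidder $i$ draws $v$ from the kernel, conditioned on $|v-y|\le d$, and bids $\beta_i(v)$.

Distinct base values of a bidder are at least $\frac14$ apart. So, as $\sigma\to0$, a bidder who observes any $v$ within $2d$ of a base value $y$ assigns probability $1-o(1)$ to $y$, uniformly in $v$. The noise of every other bidder is at most $d$ with probability $1-o(1)$. We can therefore fix $\sigma$ so that, for every profile $\beta$,
$$|u_i^\sigma(b;v)-u_i(b;y)|\le\varepsilon_0/2\qquad\text{whenever }|v-y|\le2d\text{ and }b\in[0,7].\tag{11}$$

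**A penalised equilibrium.** Fix $t\in\{2,3\}$, let $i$ be her owner, and put $\bar v=v_t+2d$. Let $\psi$ be continuous and nonincreasing, with $\psi(v)=1$ for $v\le v_t+d$ and $\psi(v)=0$ for $v\ge\bar v$. Let $\chi$ be continuous and nondecreasing, with $\chi(b)=0$ for $b\le\ell_t+1$ and $\chi(b)=7$ for $b\ge\ell_t+\frac32$. Give bidder $i$ the payoff $v-b-\psi(v)\chi(b)$ when she wins, and give every other bidder $v-b$. Theorem 6.2 yields a monotone pure equilibrium $\beta$.

Fix $b>0$. If some bidder bid at least $b$ almost surely, the winner would make a loss whenever all values are below $b$. Some bidder would then prefer to opt out on a set of values of positive measure. So every bidder stays below $b$ with positive probability. As the density is positive, every positive bid wins with positive probability at every value. Hence almost every value earns a positive payoff, and so it neither opts out nor overbids. We replace opting out, which occurs on a null set, by the bid $0$.

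In the induced base profile, nobody overbids by more than $d\le\delta$. By (11), the anchors and the agents other than $t$ are $\varepsilon_0$-best responding. Write $c=c_{\ell_t}$. For almost every $v$ within $d$ of $v_t$, the bid $b=\beta_i(v)$ has a positive payoff, so $b<\ell_t+\frac32$, which is below band $h_t$. This bid also satisfies $u_i^\sigma(b;v)\ge u_i^\sigma(c;v)$, because $c$ is not penalised. By (11) and Proposition 3.2(a), it lies in band $\ell_t$.

Thus $x_t=0$, all parts of Proposition 3.2 apply, and (10) gives $D_t(x)\le-2\xi$.

**Removing the penalty.** By Proposition 3.2(a) and (b), every bid $b>\ell_t+1$ gives agent $t$ at most $u_t(c)-\xi/2$. Since $\xi/2>\varepsilon_0$, (11) shows that $u_i^\sigma(b;\bar v)<u_i^\sigma(c;\bar v)$. For $\ell_t+1<b<v\le\bar v$, Fact 2.2 in the smooth auction then gives
$$\frac{(v-b)H_i(b;v)}{(v-c)H_i(c;v)}\le\frac{(\bar v-b)H_i(b;\bar v)}{(\bar v-c)H_i(c;\bar v)}<1 .$$
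Bids $b\ge v$ earn at most $0$. So at every value, the supremum of the true utility equals its supremum over the unpenalised bids. The true utility of $\beta_i(v)$ is at least its penalised payoff, which is at least this supremum. Hence $\beta$ is an equilibrium of the smooth auction without the penalty.

For $t=2$, the owner of agent 3 bids in band $6$ on a set of values of positive measure within $d$ of $v_3$. For $t=3$, she bids in band $2$ at almost all such values. These bids differ by more than $3$. Dividing all values and bids by $7$ completes the proof. ∎

## 7 An FPTAS via Dynamic Programming

**Theorem 7.1.** *Fix $k$. Consider auctions with an explicit, affiliated, $k$-group-symmetric prior and uniform tie-breaking, where $B$ is finite or $B=[0,1]$. A monotone $\varepsilon$-BNE in which bidders of the same group use the same strategy can be computed in time polynomial in the input size and $1/\varepsilon$. If the values are continuous, the equilibrium is pure.*

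Taking $k=n$ covers a fixed number of bidders, and taking $k=1$ covers any number of symmetric bidders. The algorithm scans the bids in increasing order. The equilibrium conditions compare bids that are far apart, and we use affiliation to replace them by conditions on consecutive bids.

*Proof.* We may assume that $1/\varepsilon$ is an integer.

**Discretisation.** If $B=[0,1]$, keep only the multiples of $\varepsilon$. Rounding a non-overbidding deviation up to this grid costs at most $\varepsilon$.

If the prior consists of boxes, cut $[0,1]$ at all their endpoints and at all multiples of $\varepsilon$, and round each value down to the start of its piece. The density is constant on products of pieces. So the rounded prior is affiliated, and beliefs are constant on each piece. A monotone mixed strategy becomes a monotone pure one if we subdivide each piece in the corresponding proportions. This adds at most $\varepsilon$ to the loss of any bid that is used.

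After rescaling $\varepsilon$, it thus suffices to treat finitely many values and bids, and to ensure that *every bid that is used* is $\varepsilon$-optimal. The prior is now a mixture of polynomially many product distributions, symmetrised within groups.

**Full support.** Add $0$ to each value set, and write the values of a group as $0=v_0<v_1<\cdots$. Independently replace the value $v_a$ of each bidder by $v_{a'}$, with probability proportional to $\tau^{|a-a'|}$. Here $\tau=\varepsilon\mu/(100n)$, and $\mu$ is the least positive marginal probability. The kernel is log-supermodular, so the new prior is affiliated, and it is again a symmetrised mixture of products.

Each value changes with probability at most $4\tau$. The belief at an original value therefore changes by at most $8\tau/\mu+4n\tau\le\varepsilon/4$ in total variation. It suffices to reach accuracy $\varepsilon/2$ for the new prior.

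Bidders of value $0$ bid $0$, and now all opponents have value $0$ with positive probability. So there is an $\omega>0$, with $\log(1/\omega)$ polynomially bounded, that is a lower bound on all winning probabilities and all positive utilities in non-overbidding profiles.

**Local conditions.** Let the bids be $0=b_1<\dots<b_m$. For each group, whose index we suppress, let $F_j(a)$ be the probability that value $v_a$ bids at most $b_j$. These vectors describe a monotone non-overbidding strategy exactly when

- $0=F_0\le F_1\le\dots\le F_m=1$,
- each $F_j$ has the shape $(1,\dots,1,y,0,\dots,0)$, and
- $F_j(a)=1$ whenever $b_{j+1}>v_a$.

Breaking ties by independent uniform priorities gives
$$H_i(b_j;v_a)=\int_0^1\mathbb E\Big[\prod_{i'\ne i}\big(yF^{i'}_j+(1-y)F^{i'}_{j-1}\big)\ \Big|\ \text{bidder }i\text{ has value }v_a\Big]dy,\tag{12}$$
where $F^{i'}_j$ is the entry of $F_j$ for the group and value of bidder $i'$. This depends only on the vectors $F_{j-1}$ and $F_j$ of the $k$ groups. It can be computed in polynomial time. Indeed, once we fix a product distribution in the mixture and the position of $i$ in her group, the expectation factorises into a polynomial in $y$ of degree less than $n$.

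Let $u_j(a)=(v_a-b_j)^+H_i(b_j;v_a)$. Say that a group *uses* $b_j$ if $F_j\ne F_{j-1}$. A *certificate with slack $c\ge1$* consists of numbers $P_j,Q_j\in(0,1]$ for each group, such that $P_j=Q_j=1$ whenever $b_j$ is used, and such that for all $j<m$ and all $a$,
$$F_j(a)>0\ \Rightarrow\ \frac{u_{j+1}(a)}{P_{j+1}}\le c\,\frac{u_j(a)}{P_j},\qquad F_j(a)<1\ \Rightarrow\ \frac{u_j(a)}{Q_j}\le c\,\frac{u_{j+1}(a)}{Q_{j+1}}.\tag{13}$$

Suppose that $v_a$ uses $b_j$. Chaining the first inequality upwards from $j$, and the second downwards, gives $u_{j'}(a)\le c^mu_j(a)$ for all $j'$. Put $\eta=\varepsilon/(24nm)$. For $c=1+6n\eta$ we have $c^m\le1+\varepsilon/2$. A certificate with this slack therefore guarantees the required accuracy.

**An exact certificate.** An exact monotone group-symmetric equilibrium exists [Filos-Ratsikas et al., 2025, Theorem 3.6]. For this equilibrium, $u_j(a)$ is log-supermodular in $(j,a)$, by Fact 2.2 and the log-supermodularity of $(v-b)^+$.

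Let $U(a)=\max_ju_j(a)$. Let $a_j^+$ be the largest $a$ with $F_j(a)>0$, and let $a_j^-$ be the smallest $a$ with $F_{j-1}(a)<1$. Set
$$P_j=\frac{u_j(a_j^+)}{U(a_j^+)},\qquad Q_j=\frac{u_j(a_j^-)}{U(a_j^-)},$$
using $1$ instead when the numerator is zero or undefined. These numbers lie in $[\omega,1]$. If $b_j$ is used, then by monotonicity both $a_j^+$ and $a_j^-$ use it, so $P_j=Q_j=1$.

We check (13) with $c=1$. Let $F_j(a)>0$. We may assume $u_{j+1}(a)>0$. Since $a\le a_j^+$,
$$\frac{u_{j+1}(a)}{u_j(a)}\le\frac{u_{j+1}(a_j^+)}{u_j(a_j^+)}\le\frac{P_{j+1}}{P_j}.$$
The last step holds because either $b_{j+1}$ is used and $P_{j+1}=1$, or it is unused and $a_{j+1}^+=a_j^+$.

Now let $F_j(a)<1$, so that $a\ge a_{j+1}^-$. The value with index $a_{j+1}^-$ uses a bid of at least $b_{j+1}$. It is therefore positive, so it earns positive utility, and so it exceeds $b_{j+1}$. Hence
$$\frac{u_j(a)}{u_{j+1}(a)}\le\frac{u_j(a_{j+1}^-)}{u_{j+1}(a_{j+1}^-)}\le\frac{Q_j}{Q_{j+1}},$$
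because either $Q_j=1$ or $a_j^-=a_{j+1}^-$.

**Rounding.** Let $\mathcal G=\{0\}\cup\{(1-\eta)^e:0\le e\le E\}$, where $E$ is least with $(1-\eta)^E\le\eta\omega$. This grid has polynomial size. Round every $F_j(a)$, $P_j$ and $Q_j$ down to $\mathcal G$. The vectors still describe monotone non-overbidding strategies. No new bid becomes used, and no premise of (13) changes from false to true.

Each factor in (12) keeps at least a fraction $1-\eta$ of its value, up to an additive $\eta\omega$. Since $H_i\ge\omega$, each $u_j(a)$ is multiplied by a number in $[1-2n\eta,1]$. Each $P_j$ and $Q_j$ is multiplied by a number in $[1-\eta,1]$. The rounded certificate thus has slack at most $1/(1-3n\eta)\le1+6n\eta$.

**The algorithm.** Form a graph with $m$ layers. A node in layer $j$ lists $(F_{j-1},F_j,P_j,Q_j)$ for all groups, with entries in $\mathcal G$, subject to those conditions above that involve only these data. Because of the shape of the vectors, there are polynomially many nodes for fixed $k$. Join nodes in layers $j$ and $j+1$ if they agree on $F_j$ and satisfy (13) with $c=1+6n\eta$.

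The rounded equilibrium gives a path through all the layers. We can find such a path in polynomial time, and every such path is a profile together with a certificate. ∎

## 8 Discussion and Future Work

Affiliation guarantees that a monotone equilibrium exists, but it makes this equilibrium neither unique nor easy to compute, even with continuous bids. Unless PPAD problems can be solved in polynomial time, Theorem 7.1 cannot be extended in any of three directions:

- to running time polynomial in $\log(1/\varepsilon)$, by Theorem 5.1;
- to general correlated priors, by Corollary 4.4;
- to an unbounded number of bidders with factored priors, by Theorem 4.1.

Our reductions depend on correlation, and they say nothing about independent values. The examples also spend two bidders on the anchors, and we have not tried to minimise $n_0$.

**Open Problem.** *Is the monotone equilibrium unique for three or four bidders with a smooth positive affiliated density? What is the smallest number of bidders for which exponential precision is hard?*

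The prior of Theorem 4.1 has exponentially large support. The support of an affiliated prior is a lattice, so listing it explicitly restricts its structure considerably.

**Open Problem.** *Is there a PTAS for an unbounded number of bidders when the affiliated prior is given as a list of points?*
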